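# Boundary traces of reflected diffusions on arbitrary uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao–Chen and Kajino–Murugan estimated the boundary trace of a reflected diffusion on a uniform domain satisfying the capacity density condition. We remove that condition. For every uniform domain with non-polar boundary, we prove two-sided estimates of the jump kernel and the heat kernel of the trace process, compute its killing measure exactly, and identify the trace space. Harmonic measure need not be doubling and the boundary need not be uniformly perfect. The constants do not depend on the thickness of the boundary.

## 1. Introduction

### 1.1 Setting

We work in the setting of [CC, Sections 4–8]. Let $(X,d)$ be a complete metric space of diameter $R\in(0,\infty]$. Let $m$ be a doubling Radon measure with full support, and put $V(x,r)=m(B(x,r))$. Let $\Psi$ be an increasing homeomorphism of $(0,\infty)$ with
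$$c(s/r)^{\beta_1}\le \Psi(s)/\Psi(r)\le C(s/r)^{\beta_2}\qquad(r\le s)$$
for some $0<\beta_1\le\beta_2$. Let $(\mathcal E,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(X,m)$, with extended space $\mathcal F_e$ and diffusion $Z$. We make two assumptions.

**(HK)** The heat kernel of $Z$ is at most
$$\frac{C}{V(x,\Psi^{-1}(t))}\exp\Big(-c\sup_{s>0}\Big(\frac{c\,d(x,y)}s-\frac t{\Psi(s)}\Big)\Big),$$
and is at least $c/V(x,\Psi^{-1}(t))$ when $d(x,y)\le\Psi^{-1}(t)$.

**(U)** The set $D\subset X$ is open and dense. Its boundary $\Gamma=X\setminus D$ is non-polar and is charged neither by $m$ nor by any energy measure. With $\delta=d(\cdot,\Gamma)$, any $x,y\in D$ are joined in $D$ by a curve of diameter at most $A\,d(x,y)$ on which $\delta(z)\ge A^{-1}\min\{d(x,z),d(y,z)\}$.

This covers reflected diffusions on uniform and inner uniform domains; see [GS], [Mu1] and [CC, Section 9]. A constant is *structural* if it depends only on the constants above. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ are structural.

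Write $\tau_U$ for exit times, $\sigma_F$ for hitting times, $g_U$ for Green functions, and $\omega_x$ for the harmonic measure of $D$ with pole $x$. Define $h$ as follows.

- If $R<\infty$, let $h=g_D(\cdot,o)$, where $\delta(o)\ge R/(10A)$.
- If $R=\infty$, let $h$ be a positive harmonic function on $D$ with zero boundary values. It is unique up to a factor (Lemma 3.2).

Define a measure $\omega$ on $\Gamma$ by $\int\phi\,d\omega=-\mathcal E(h,\phi)$. Here $\phi\in\mathcal F\cap C_c(X)$, and $\phi$ vanishes near $o$ if $R<\infty$. Thus $\omega=\omega_o$ if $R<\infty$, and $\omega$ is harmonic measure from infinity otherwise. Up to a density bounded above and below, it is the renormalized harmonic measure of [CC].

Let $L$ be the positive continuous additive functional with Revuz measure $\omega$. The *trace process* is $Y_t=Z_{\inf\{s:L_s>t\}}$, and $P_t$ denotes its semigroup. With $\Pi f(x)=\mathbb E_x[f(Z_{\tau_D});\tau_D<\infty]$, its Dirichlet form is
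$$\check{\mathcal E}(u,u)=\mathcal E(\Pi u,\Pi u),\qquad \check{\mathcal F}=\mathcal F_e|_\Gamma\cap L^2(\omega).$$
This form has no local part ([CF, Theorem 5.6.2], [CC, Section 1]):
$$\check{\mathcal E}(u,u)=\frac12\iint(u(\xi)-u(\eta))^2J(d\xi,d\eta)+\int u^2\,d\check\kappa,\qquad u\in\mathcal F_e|_\Gamma. \tag{1.1}$$
Finally, put
$$\rho(x,r)=\frac{\Psi(r)}{V(x,r)},\qquad \Theta(\xi,r)=\rho(\xi,r)\,\omega(B(\xi,r)).$$

### 1.2 Previous results

The *capacity density condition* (CDC) requires
$$\operatorname{Cap}(\Gamma\cap B(\xi,r),B(\xi,2r))\ge c/\rho(\xi,r)\qquad(\xi\in\Gamma,\ r<\operatorname{diam}\Gamma/3).$$
Under CDC, Cao and Chen [CC, Theorem 7.1] proved
$$\frac{J(d\xi,d\eta)}{\omega(d\xi)\,\omega(d\eta)}\asymp\frac1{\omega(B(\xi,r))\,\Theta(\xi,r)},\qquad r=d(\xi,\eta), \tag{1.2}$$
with constants depending on the CDC constant. They also estimated $\check\kappa$, and obtained stable-like heat kernel bounds when $\Gamma$ is moreover uniformly perfect [CC, Theorem 8.2].

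Their Besov description of the trace space [CC, Theorem 3.16] needs a doubling measure $\sigma$ with support $\Gamma$ such that $\rho(\xi,r)\sigma(B(\xi,r))$ has a positive lower scaling exponent. Under (HK), such a measure exists if and only if CDC holds [CC, Theorem 6.1].

Kajino and Murugan [KM] independently proved the jump and heat kernel estimates, and identified the jump kernel with the Naïm kernel. They also assume CDC. The general characterizations of stable-like bounds, including the recent one in [Mu2], require volume doubling and a positive lower scaling exponent.

Without CDC, one has Doob's exact formula for Brownian motion [Do] and Euclidean estimates of harmonic measure [MT, Section 10]. I know of no general two-sided estimate for the trace process without CDC.

### 1.3 Results

The function that replaces $\Theta$ is the Wolff potential
$$W(\xi,r)=\int_0^r\Theta(\xi,s)\,\frac{ds}s .$$
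Define
$$q_t(\xi,\eta)=t\int_{d(\xi,\eta)}^\infty\frac{\rho(\xi,r)}{W(\xi,r)^2}\,e^{-t/W(\xi,r)}\,\frac{dr}r=\int_{d(\xi,\eta)}^\infty\frac{\partial_r e^{-t/W(\xi,r)}}{\omega(B(\xi,r))}\,dr.$$
The integrals run to infinity even if $R<\infty$. Put $\kappa=1/\sup h\in[0,\infty)$ if $R=\infty$, and $\kappa=0$ if $R<\infty$.

**Theorem 1.** *Assume only* (HK) *and* (U). *There is an $\omega$-null set $\mathcal N$ such that the following hold for $\xi,\eta\in\Gamma\setminus\mathcal N$, with structural constants.*

**(a) Scale function.** *For $0<r<cR$ we have $W(\xi,r)\asymp\sup_{B(\xi,r)}h$.*

**(b) Jumps and killing.** *We have $\check\kappa=\kappa\,\omega$ and $J=j\,\omega\otimes\omega$, where*
$$j(\xi,\eta)\asymp\int_{d(\xi,\eta)}^\infty\frac{\rho(\xi,r)}{W(\xi,r)^2}\,\frac{dr}r\qquad(\xi\ne\eta).$$

**(c) Heat kernel.** *The semigroup $P_t$ has a density $p_t$ with respect to $\omega$, and*
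$$c\,q_{Ct}(\xi,\eta)\le p_t(\xi,\eta)\le C\,q_{ct}(\xi,\eta)\qquad\text{for all }t>0.$$

**(d) Trace space.** *We have $P_t1=e^{-\kappa t}$. Moreover, with*
$$[u]^2=\int_\Gamma\int_0^\infty\frac{\rho(\xi,r)}{W(\xi,r)^2}\int_{B(\xi,r)}(u(\xi)-u(\eta))^2\,\omega(d\eta)\,\frac{dr}r\,\omega(d\xi),$$
*we have $\check{\mathcal F}=\{u\in L^2(\omega):[u]<\infty\}$ and $\check{\mathcal E}(u,u)\asymp[u]^2+\kappa\|u\|_{L^2(\omega)}^2$.*

Under CDC, lower scaling gives $W\asymp\Theta$ for $r\le\operatorname{diam}\Gamma$, and (b) reduces to (1.2). Beyond CDC the formula has to change.

**Corollary 2.** *Suppose that $\Gamma=\operatorname{supp}\omega$ is uniformly perfect and has more than one point. If the lower bound in* (1.2) *holds almost everywhere with some constant, then CDC holds.*

Section 8 gives three behaviours that CDC excludes: stretched exponential decay, killing on an unbounded boundary, and unbounded heat kernels. In particular, $p_t$ need not be continuous. We treat the reference measure $\omega$ only, whereas [CC, Section 3] also allows other measures.

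**Sources of the method.** The second expression for $q_t$ is modelled on the exact formulas for trees and ultrametric spaces in [Ki] and [BGPW]. Part (a) combines the boundary Harnack principle with a linear version of the Wolff potential estimate [KMa]. For (b) we decompose the Green function over scales. For (c) we decompose the process according to the largest scale of its jumps. This is Meyer's decomposition, used for heat kernels in [BGK1], applied at all scales at once. No step compares the $\omega$-measures of a ball and its double.

## 2. Known tools

For open $U\subset X$, let $\mathcal H(U)$ be the cone of nonnegative, locally bounded $u\in\mathcal F_{\rm loc}(U)$ that are harmonic in $U\cap D$ and vanish quasi-everywhere (q.e.) on $U\cap\Gamma$. We take $u$ continuous on $U\cap D$ and zero on $\Gamma$.

**Geometry** ([Ch, Section 3], [CC, Lemma 2.4]). For $\xi\in\Gamma$ and $r<R/4$ there is $\xi_r\in D$ with $d(\xi,\xi_r)=r$ and $\delta(\xi_r)\ge r/(2A)$. On the curve in (U) we have $\delta\ge\min\{\delta(x),\delta(y)\}/(2A)$.

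**Interior estimates** ([BGK2], [GHL], [BCM], [CC, Section 4]). The process $Z$ is conservative, irreducible and strong Feller, and it is recurrent if $R<\infty$. The elliptic Harnack inequality (EHI) and the Hölder estimate for harmonic functions hold on all balls of $X$.

Let $U$ be open with non-polar complement. The Green function $g_U$, the time integral of the killed heat kernel, is symmetric and continuous off the diagonal. The function $g_U(\cdot,y)$ is excessive for the killed process and harmonic in $U\setminus\{y\}$. Extended by zero, it is a quasi-continuous element of $\mathcal F_{\rm loc}(X\setminus\{y\})$. Outside a ball $B\Subset U$ containing $y$, it is bounded by its maximum on $\partial B$.

For a structural $\varepsilon_0>0$, all $r<\varepsilon_0R$ and all $y\in B(x,r)$,
$$c\int_{d(x,y)\wedge\varepsilon_0r}^{\varepsilon_0r}\rho(x,s)\frac{ds}s\le g_{B(x,r)}(x,y)\le C\int_{d(x,y)}^{2r}\rho(x,s)\frac{ds}s. \tag{2.1}$$
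If a curve from $x$ to $y$ has diameter at most $\Lambda r$ and its $r$-neighbourhood lies in $U$, then
$$\mathbb P_x(\sigma_{B(y,r)}<\tau_U)\ge c_\Lambda,\qquad g_U(x,y)\ge c_\Lambda\,\rho(x,r). \tag{2.2}$$
These standard bounds come from integrating the killed heat kernel in time. The upper bound uses (HK) and exponential decay after time $\Psi(r)$. The lower bounds use the near-diagonal estimate and its chained form, both in the proof of [CC, Lemma 4.7].

**Boundary Harnack principle** (BHP, [Ch, Theorem 1.1]). There is a structural $A_0\ge2$ with the following property. Let $\xi\in\Gamma$, $r<\varepsilon_0R$ and $u,v\in\mathcal H(B(\xi,A_0r))$, with $v>0$ on $D\cap B(\xi,2r)$. Then
$$\sup_{D\cap B(\xi,2r)}u/v\le C\inf_{D\cap B(\xi,2r)}u/v .$$
This theorem does not assume CDC.

**Dirichlet forms** ([FOT], [CF]). Let $U$ be open with non-polar complement, and let $\mathcal F_{e,U}$ consist of the functions in $\mathcal F_e$ vanishing q.e. off $U$.

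- For $f\in\mathcal F_e$, the function $\mathbb E_\cdot[f(Z_{\tau_U});\tau_U<\infty]$ differs from $f$ by an element of $\mathcal F_{e,U}$ and is $\mathcal E$-orthogonal to $\mathcal F_{e,U}$.
- Let $\mu$ be a smooth Radon measure with additive functional $L^\mu$. If $w\in\mathcal F_{e,U}$ satisfies $\mathcal E(w,\phi)=\int\phi\,d\mu$ for all $\phi\in\mathcal F\cap C_c(U)$, then
$$w=\mathbb E_\cdot L^\mu_{\tau_U}=\int g_U(\cdot,y)\,\mu(dy)\quad\text{q.e. on }U. \tag{2.3}$$
- A Radon measure equivalent to harmonic measure is smooth and has quasi-support $\Gamma$. The corresponding trace form is regular on the support of the measure [CF, Section 5.2].

We also use the Lévy system formula, which expresses the rates of jumps and of killing through the Beurling–Deny measures.

**Conventions.** Put $r_*=c_*R$, with $c_*$ a small structural constant. Finitely many structural multiples of $r_*$ occur as radii below. We choose $c_*$ so that all of them are admissible in the statements above and, if $R<\infty$, are less than $\delta(o)/2$. If $R=\infty$, the condition $r\le r_*$ is vacuous.

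A positive function $F$ on $\Gamma\times(0,\infty)$ is *tame* if $F(\xi,r)\asymp F(\eta,s)$ whenever $r\le s\le2r$ and $d(\xi,\eta)\le r$. Iteration then gives
$$F(\eta,2^n)\le C^{1+|l-n|}F(\xi,2^l)\qquad\text{if }d(\xi,\eta)\le2^{\max(l,n)}. \tag{2.4}$$
The function $\rho$ is tame.

## 3. Boundary flux and the function $h$

**Lemma 3.1.**

(a) *For $u\in\mathcal H(U)$ there is a Radon measure $\nu_u$ on $U\cap\Gamma$ with $\int\phi\,d\nu_u=-\mathcal E(u,\phi)$ for all $\phi\in\mathcal F\cap C_c(U)$. If $u,v\in\mathcal H(U)$ and $u\le v$, then $\nu_u\le\nu_v$.*

(b) *If $u_n\in\mathcal H(U)$ are locally uniformly bounded and converge pointwise to $u$, then $u\in\mathcal H(U)$ and $\nu_{u_n}\to\nu_u$ vaguely.*

(c) *For $x\in D$ we have $\nu_{g_D(\cdot,x)}=\omega_x$.*

*Proof.* By regularity of part forms, $\mathcal E(u,v)=0$ whenever $u\in\mathcal H(U)$ and $v\in\mathcal F$ has compact support in $U$ and vanishes q.e. on $\Gamma$. Write $\mathcal E(f)=\mathcal E(f,f)$.

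(a) We argue as in [CC, Lemma 5.2]. Let $\phi\ge0$. Multiply $u$ by a cutoff to obtain $0\le\tilde u\in\mathcal F$ equal to $u$ near $\operatorname{supp}\phi$. The function $v=\tilde u\wedge\varepsilon\phi$ satisfies $\mathcal E(\tilde u,v)=0$, so
$$\mathcal E(\tilde u)\le\mathcal E(\tilde u-v)=\mathcal E((\tilde u-\varepsilon\phi)^+)\le\mathcal E(\tilde u-\varepsilon\phi).$$
Letting $\varepsilon\downarrow0$ gives $\mathcal E(u,\phi)\le0$. The Riesz theorem provides $\nu_u$, which vanishes on $D$ by harmonicity. For monotonicity, apply this to $v-u$.

(b) For $\chi\in\mathcal F\cap C_c(U)$ we have $\mathcal E(u_n,\chi^2u_n)=0$. The Leibniz rule therefore gives
$$\mathcal E(\chi u_n)\le\mathcal E(\chi)\sup_{\operatorname{supp}\chi}u_n^2 .$$
So $\chi u_n\to\chi u$ weakly in $\mathcal F$, and $\chi u$ lies in the closed subspace of functions vanishing q.e. on $\Gamma$. Taking $\chi=1$ near $\operatorname{supp}\phi$ gives $\mathcal E(u_n,\phi)\to\mathcal E(u,\phi)$. Both claims follow.

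(c) By transience of the killed process, there are $m$-probability densities $f_n$ supported in $B(x,1/n)$ whose potentials $u_n=\int g_D(\cdot,y)f_n(y)\,m(dy)$ lie in $\mathcal F_{e,D}$. Let $U=X\setminus\overline B(x,\delta(x)/2)$ and $\phi\in\mathcal F\cap C_c(U)$. For large $n$ we have $u_n\in\mathcal H(U)$ and
$$-\mathcal E(u_n,\phi)=\mathcal E(u_n,\Pi\phi-\phi)=\int f_n\,\Pi\phi\,dm\longrightarrow\Pi\phi(x).$$
Since $u_n\to g_D(\cdot,x)$ boundedly on $U$, (b) applies. ∎

**Lemma 3.2.** *If $r\le4r_*$ and $u\in\mathcal H(B(\xi,A_0r))$, then*
$$\sup_{B(\xi,2r)}u\le Cu(\xi_r). \tag{3.1}$$
*If $R=\infty$, then $\mathcal H(X)=\{ah:a\ge0\}$ for some $h$ that is positive on $D$.*

These facts are known ([GS], [KM]). We include the proof to show that CDC is not needed.

*Proof.* Let $v=g_{D\cap B(\xi,5AA_0r)}(\cdot,\xi_{2A_0r})$. By (2.1) and (2.2), $0<v\le C\rho(\xi,r)$ on $D\cap B(\xi,2r)$, and $v(\xi_r)\ge c\rho(\xi,r)$. Now BHP gives (3.1).

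Let $R=\infty$, fix $x_0\in D$, and let $y_n\to\infty$ in $D$. By Harnack chains and (3.1), the functions $g_D(\cdot,y_n)/g_D(x_0,y_n)$ are eventually uniformly bounded on each ball. The Hölder estimate and Lemma 3.1(b) give a subsequential limit $h\in\mathcal H(X)$, positive on $D$.

Given $u\in\mathcal H(X)$, put $a=\inf_Du/h$. Apply BHP to $u-ah$ and $h$ on arbitrarily large balls. This gives $\sup_D(u/h-a)\le C\inf_D(u/h-a)=0$. ∎

Thus $\omega=\nu_h$ is well defined. Near each boundary point, BHP bounds $h/g_D(\cdot,x)$ above and below. By Lemma 3.1, $\omega$ is equivalent to $\omega_x$. Hence it is smooth and has quasi-support $\Gamma$. If $R<\infty$, then $\omega=\omega_o$ is a probability measure.

**Lemma 3.3.** *Let $R<\infty$. There is a number $g_*\ge c\Psi(R)/m(X)$ such that, with constants depending also on $\varepsilon$,*
$$g_D(x,y)\asymp g_*\qquad\text{if }\delta(x),\ \delta(y),\ d(x,y)\ge\varepsilon R .$$
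*The upper bound holds without the condition on $\delta(x)$.*

*Proof.* Take two such pairs $(x,y)$ and $(x',y')$. By EHI, $g_D\ge c\,g_D(x,y)$ on $B_x\times B_y$, where $B_x,B_y$ are closed balls of radius $c\varepsilon R$ about $x,y$. Excessivity in each variable and (2.2) give
$$g_D(x',y')\ge\mathbb P_{x'}(\sigma_{B_x}<\tau_D)\,\mathbb P_{y'}(\sigma_{B_y}<\tau_D)\inf_{B_x\times B_y}g_D\ge c_\varepsilon\,g_D(x,y).$$
So we may take $g_*=g_D(o,\xi_{r_*})$ for one fixed $\xi\in\Gamma$. Its lower bound is (2.2). The last assertion follows from the maximum principle outside $B(y,\varepsilon R/2)$. ∎

For $\xi\in\Gamma$, define
$$H(\xi,r)=\begin{cases}\sup_{B(\xi,r)}h,&r\le r_*,\\[2pt] H(\xi,r_*)+\dfrac{\Psi(r)-\Psi(r_*)}{m(X)},&r>r_*.\end{cases}$$
For $r\le4r_*$, (3.1) and a Harnack chain give $\sup_{B(\xi,2r)}h\le Ch(\xi_r)\le C'h(\xi_{r/2})$. Together with Lemma 3.3, this shows that
$$H(\xi,r)\asymp h(\xi_r)\quad(r\le r_*),\qquad H(\xi,r)\asymp g_*+\frac{\Psi(r)}{m(X)}\quad(r\ge r_*), \tag{3.2}$$
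and that **$H$ is tame**. Also, $H$ is nondecreasing in $r$, and $1/H(\xi,\infty)=\kappa$.

## 4. The scale function

Let $\check\tau_B$ be the exit time of $Y$ from $B$. Death counts as an exit.

**Proposition 4.1.** *For q.e. $\xi\in\Gamma$ and all $r>0$,*
$$W(\xi,r)\asymp H(\xi,r), \tag{4.1}$$
$$\mathbb P_\xi\big(\check\tau_{B(\xi,r)}>cH(\xi,r)\big)\ge c. \tag{4.2}$$

*Proof.* Let $U$ be a ball centred on $\Gamma$, of radius at most $r_*$. Put $u(x)=\mathbb E_xh(Z_{\tau_U})$. This function is nonnegative and harmonic in all of $U$, including across $\Gamma$. Cutting $h$ off outside a neighbourhood of $\overline U$, we see that $u-h\in\mathcal F_{e,U}$ and
$$\mathcal E(u-h,\phi)=\int\phi\,d\omega\qquad(\phi\in\mathcal F\cap C_c(U)).$$
By (2.3),
$$u-h=\mathbb E_\cdot L_{\tau_U}=\int g_U(\cdot,y)\,\omega(dy)\quad\text{q.e. on }U. \tag{4.3}$$
In particular, $u\ge h$ everywhere on $U\cap D$, by continuity. Discard a polar set so that (4.3) holds for all balls with rational radius and centre in a fixed countable dense subset of $\Gamma$.

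Fix a remaining $\xi\in\Gamma$ and $r\le r_*$. Choose such a ball with $B(\xi,r/2)\subset U$ and $\overline U\subset B(\xi,r)$. Then $u\le H(\xi,r)$ on $U$. For a small structural $\varepsilon$, EHI and (3.2) give
$$u(\xi)\ge cu(\xi_{\varepsilon r})\ge ch(\xi_{\varepsilon r})\ge c'H(\xi,r).$$
Since $h(\xi)=0$, we obtain
$$\mathbb E_\xi L_{\tau_U}\asymp H(\xi,r). \tag{4.4}$$
On the other hand, (4.3), (2.1) and Fubini's theorem give
$$cW(\xi,\varepsilon_0r/2)\le\mathbb E_\xi L_{\tau_U}\le CW(\xi,2r).$$
As $H$ is tame, (4.1) follows for $r\le r_1:=\varepsilon_0r_*/2$.

Suppose $R<\infty$ and $r>r_1$. Then $W(\xi,r_1)\asymp g_*$. Because $\omega(\Gamma)=1$, the increment $W(\xi,r)-W(\xi,r_1)$ is at most $C\Psi(r)/m(X)$, and is at least $c\Psi(r)/m(X)$ when $r\ge4R$. Since $g_*\ge c\Psi(R)/m(X)$, (3.2) gives (4.1) in this range too.

For $r\le r_*$, the Markov property and (4.3) yield
$$\mathbb E_\xi L_{\tau_U}^2=2\,\mathbb E_\xi\int_0^{\tau_U}\mathbb E_{Z_s}[L_{\tau_U}]\,dL_s\le2H(\xi,r)^2 .$$
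Since $\check\tau_{B(\xi,r)}\ge L_{\tau_U}$, (4.4) and the Paley–Zygmund inequality give (4.2). For $r_*<r\le2R$, use $H(\xi,r)\asymp H(\xi,r_*)$. For $r>2R$, the ball is all of $X$ and $Y$ is recurrent, so the exit time is infinite. ∎

This proves Theorem 1(a). From now on, put
$$k(\xi,r)=\frac{\rho(\xi,r)}{H(\xi,r)^2},\qquad K(\xi,r)=\int_r^\infty k(\xi,s)\,\frac{ds}s .$$
By (4.1), for q.e. $\xi$ and all $0<r<r'\le\infty$,
$$\int_r^{r'}k(\xi,s)\,\omega(B(\xi,s))\,\frac{ds}s\asymp\frac1{W(\xi,r)}-\frac1{W(\xi,r')}. \tag{4.5}$$
Consequently
$$K(\xi,r)\le\frac{C}{\omega(B(\xi,r))\,W(\xi,r)}<\infty. \tag{4.6}$$
The function $k$ is tame. Hence $K$ is finite everywhere and tame. By (4.1), we may prove the rest of Theorem 1 with $H$ in place of $W$.

## 5. The jump and killing measures

**Proposition 5.1.** *Let $\xi\ne\eta$ be points of $\Gamma$. Put $r=d(\xi,\eta)$ and $r'=\min(r,r_*)/(4A_0)$. Then*
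$$g_D(x,y)\asymp K(\xi,r)\,h(x)h(y)\qquad\big(x\in D\cap B(\xi,r'),\ y\in D\cap B(\eta,r')\big).$$

*Proof.* Write $D_s=D\cap B(\xi,s)$ and $M=5A$.

*Step 1: one scale.* Let $s\le r_*$, and let $O$ be either $D_{Ms}$ or $D$. With $\tau=\tau_{B(\xi,s)}$, the strong Markov property gives $g_O=g_{D_s}+w$ on $D_s\times D_s$, where
$$w(x,y)=\mathbb E_x[g_O(Z_\tau,y);\tau<\tau_D].$$
The function $w$ is symmetric. For fixed $y$, it is bounded and harmonic in $D_s$, and away from $y$ it is a difference of two Green functions. Hence $w(\cdot,y)\in\mathcal H(B(\xi,s))$. Put $z=\xi_{s/A_0}$. Applying BHP in each variable gives
$$w(x,y)\asymp\frac{h(x)h(y)}{H(\xi,s)^2}\,w(z,z)\qquad(x,y\in D_{2s/A_0}). \tag{5.1}$$

The ball $B'=\overline B(\xi_{2s},s/(2A))$ is disjoint from $\overline B(\xi,s)$. A path from $z$ therefore reaches it only after time $\tau$. By excessivity,
$$\mathbb P_z(\sigma_{B'}<\tau_O)\inf_{B'}g_O(\cdot,z)\le w(z,z)\le\sup_{\partial B(\xi,s)}g_O(\cdot,z).$$
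The curves in (U) from $z$ to points of $B'$ have diameter at most $3As$, and their $cs$-neighbourhoods lie in $D_{Ms}$. Thus (2.1), (2.2) and Lemma 3.3 give
$$w(z,z)\asymp\begin{cases}\rho(\xi,s),&O=D_{Ms},\\ g_*,&O=D,\ R<\infty,\ r_*/M\le s\le r_*.\end{cases} \tag{5.2}$$

*Step 2: the first scale.* Put $s_i=M^iA_0r$, and assume $s_1\le r_*$. Apply BHP in the balls $B(\xi,r/4)$ and $B(\eta,r/4)$, and then (2.1). For $x,y$ as in the proposition, this gives
$$g_{D_{s_0}}(x,y)\le C\,\frac{h(x)h(y)}{H(\xi,r)^2}\,g_{D_{s_0}}(\xi_{r'},\eta_{r'})\le C'k(\xi,r)\,h(x)h(y). \tag{5.3}$$

*Step 3: summation.* Both $x$ and $y$ lie in $D_{2r}$. So (5.1) and (5.2) give, whenever $s_i\le r_*$,
$$g_{D_{s_{i+1}}}(x,y)-g_{D_{s_i}}(x,y)\asymp k(\xi,s_i)\,h(x)h(y). \tag{5.4}$$
If $R=\infty$, sum over $i\ge0$ and add (5.3). Tameness gives $\sum_ik(\xi,s_i)\asymp K(\xi,r)$, which proves the claim.

Let $R<\infty$. By (3.2), the scaling of $\Psi$, and $g_*\ge c\Psi(R)/m(X)$,
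$$K(\xi,r_*)\asymp\int_{r_*}^\infty\frac{\Psi(s)/m(X)}{(g_*+\Psi(s)/m(X))^2}\,\frac{ds}s\asymp\frac1{g_*}.$$
If $s_1\le r_*$, let $n$ be the largest index with $s_n\le r_*$. By (5.1) and (5.2),
$$g_D(x,y)-g_{D_{s_n}}(x,y)\asymp h(x)h(y)/g_* .$$
Adding (5.3) and the terms (5.4) with $i<n$ proves the claim.

If $s_1>r_*$, then $r\asymp r'\asymp R$. In this case BHP and Lemma 3.3 give directly
$$g_D(x,y)\asymp h(x)h(y)\,g_*^{-2}\,g_D(\xi_{r'},\eta_{r'})\asymp h(x)h(y)/g_*,$$
and $K(\xi,r)\asymp1/g_*$. ∎

**Proof of Theorem 1(b).** Let $U=B(\xi,r')$, $U'=B(\eta,r')$ and $K=K(\xi,r)$ be as above. For $y\in D\cap U'$, Proposition 5.1 and Lemma 3.1(a),(c) give $\omega_y\asymp Kh(y)\,\omega$ on $U$. So for $0\le\phi\in\mathcal F\cap C_c(U)$,
$$\Pi\phi\asymp K\Big(\int\phi\,d\omega\Big)h\quad\text{on }U'.$$
We have $\Pi\phi\in\mathcal H(U')$. For $0\le\psi\in\mathcal F\cap C_c(U')$, (1.1) and Lemma 3.1(a) now give
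$$\iint\phi\otimes\psi\,dJ=-\mathcal E(\Pi\phi,\Pi\psi)=-\mathcal E(\Pi\phi,\psi)=\int\psi\,d\nu_{\Pi\phi}\asymp K\int\phi\,d\omega\int\psi\,d\omega .$$
Hence $J\asymp K\,\omega\otimes\omega$ on $U\times U'$. Countably many such rectangles cover the complement of the diagonal, and $K$ is tame. So $J$ has a symmetric density with
$$j(\xi,\eta)\asymp K(\xi,d(\xi,\eta))\qquad(\xi\ne\eta). \tag{5.5}$$

For the killing measure, fix $\xi_0\in\Gamma$. Choose an increasing sequence $\psi_n\in\mathcal F\cap C_c(X)$ with $0\le\psi_n\le1$ and $\psi_n=1$ on $B_n=B(\xi_0,n)$. Then $1-\Pi\psi_n\in\mathcal H(B_n)$, and on $D$ these functions converge to $v=\mathbb P_\cdot(\tau_D=\infty)$. For $0\le\phi\in\mathcal F\cap C_c(X)$ and large $n$,
$$\int\phi\,d\nu_{1-\Pi\psi_n}=\check{\mathcal E}(\psi_n,\phi)=\int\phi\,d\check\kappa+\iint\phi(\xi)(1-\psi_n(\eta))\,J(d\xi,d\eta).$$
The last term is finite and decreases to zero. By Lemma 3.1(b), $v\in\mathcal H(X)$ and $\check\kappa=\nu_v$.

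If $R<\infty$, then $v=0$ by recurrence. If $R=\infty$, Lemma 3.2 gives $v=ah$, and $v\le1$ forces $a\le\kappa$. If $\kappa>0$, then for q.e. $x\in D$,
$$h(x)=\mathbb E_x[h(Z_{\tau_{B_n}});\tau_{B_n}<\tau_D]\le\kappa^{-1}\mathbb P_x(\tau_{B_n}<\tau_D)\longrightarrow\kappa^{-1}v(x).$$
Thus $a=\kappa$. In all cases $\check\kappa=\kappa\omega$. ∎

## 6. The heat kernel

In this section the state space is $\Sigma=\operatorname{supp}\omega$. Balls are taken in $\Sigma$, and "a.e." refers to $\omega$.

### 6.1 Decomposition by the largest jump scale

For $n\in\mathbb Z$, put
$$j_n(\xi,\eta)=b(\xi,\eta)\sqrt{k(\xi,2^n)\,k(\eta,2^n)}\;\mathbf 1_{\{d(\xi,\eta)<2^n\}} .$$
Off the diagonal, $b$ is chosen so that $\sum_nj_n=j$. On the diagonal we set $b=1$, which matters only if $\omega$ has atoms. The function $b$ is symmetric, and $b\asymp1$ by (5.5). Therefore
$$j_n(\xi,\eta)\asymp k(\xi,2^n)\,\mathbf 1_{\{d(\xi,\eta)<2^n\}}. \tag{6.1}$$
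Let $J_n$ be the integral operator with kernel $j_n$. Put
$$S_n=\sum_{i>n}J_i,\qquad\lambda_n=\kappa+S_n1 .$$

We have $J_i1(\xi)\asymp k(\xi,2^i)\,\omega(B(\xi,2^i))$. Up to constants, this lies between the integrals in (4.5) over $[2^{i-1},2^i]$ and over $[2^i,2^{i+1}]$. Sum over $i>n$ and use $\kappa\asymp1/W(\xi,\infty)$. This gives
$$\lambda_n(\xi)\asymp1/H(\xi,2^n)\quad\text{for a.e. }\xi. \tag{6.2}$$
We modify $\lambda_n$ on a null set so that (6.2) holds everywhere. Since $W$ is a convergent integral, $W(\xi,0+)=0$ a.e. Hence $\lambda_n\uparrow\infty$ a.e. as $n\downarrow-\infty$.

On $\check{\mathcal F}\cap C_c(\Sigma)$, define
$$\mathcal E^n(u,u)=\frac12\iint(u(\xi)-u(\eta))^2\sum_{i\le n}j_i(\xi,\eta)\,\omega(d\xi)\omega(d\eta)+\int\lambda_nu^2\,d\omega .$$
This form is Markovian, and it is closable by Fatou's lemma. Its closure is a regular Dirichlet form. Let $Y^n$ be its Hunt process, with laws $\mathbb P^n_\xi$, lifetime $\zeta$ and transition function $Q^n_t$. The process $Y^n$ makes jumps of size at most $2^n$ and is killed at rate $\lambda_n$.

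**Lemma 6.1.** *The operator $P_t$ has the density $p_t=\sum_{n\in\mathbb Z}p^n_t$, where*
$$p^n_t(\xi,\eta)=\int_0^t\iint j_n(z,w)\,Q^{n-1}_s(\xi,dz)\,Q^n_{t-s}(\eta,dw)\,ds. \tag{6.3}$$

*Proof.* Expanding the square and using Theorem 1(b) gives
$$\mathcal E^n(u,u)=\check{\mathcal E}(u,u)+\langle S_nu,u\rangle .$$
Let $O\subset\Sigma$ be bounded and open. On $O\times O$ the kernel of $S_n$ is at most $C\sup_OK(\cdot,2^n)$. So $\mathbf 1_OS_n\mathbf 1_O$ is bounded on $L^2(O)$, and its norm tends to zero as $n\to\infty$.

The parts of $\check{\mathcal E}$ and $\mathcal E^n$ on $O$ have the common core $\check{\mathcal F}\cap C_c(O)$ [FOT, Theorem 4.4.3]. Their generators therefore differ by this bounded operator. Duhamel's formula for the killed semigroups gives
$$P^O_t=Q^{n,O}_t+\int_0^tQ^{n,O}_sS_nP^O_{t-s}\,ds, \tag{6.4}$$
$$Q^{n,O}_t=Q^{n-1,O}_t+\int_0^tQ^{n-1,O}_sJ_nQ^{n,O}_{t-s}\,ds. \tag{6.5}$$

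Let $0\le f\in L^2(O)$ and $u_n=Q^{n,O}_tf$. By (6.4), $u_n\to P^O_tf$ as $n\to\infty$. By (6.5), $u_n$ decreases to some $u\ge0$ as $n\to-\infty$. The spectral theorem gives
$$\int\lambda_nu^2\,d\omega\le\mathcal E^n(u_n,u_n)\le\|f\|_2^2/t .$$
Since $\lambda_n\uparrow\infty$, we conclude that $u=0$.

Sum (6.5) over $n$ and let $O\uparrow\Sigma$. Monotone convergence gives, on nonnegative functions,
$$P_t=\sum_n\int_0^tQ^{n-1}_sJ_nQ^n_{t-s}\,ds .$$
By symmetry of $Q^n_{t-s}$, the $n$-th term has kernel (6.3). ∎

### 6.2 The truncated processes

Let $T_l$ be the exit time from the ball of radius $2^l$ about the starting point. Again, death counts as an exit.

**Lemma 6.2.** *For all $\xi$ outside a properly exceptional set of $Y^n$:*

(a) $\mathbb P^n_\xi\big(T_l>cH(\xi,2^l)\big)\ge c$ *for $l\le n$;*

(b) $\mathbb P^n_\xi(T_l>s)\le\exp\big(-cs/H(\xi,2^l)\big)$ *for $l\ge n$ and $s>0$;*

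(c) $\mathbb P^n_\xi(T_l<\zeta)\le C\exp(-c\,2^{l-n})$ *for $l\ge n$;*

(d) $\mathbb P^n_\xi\big(T_{l+i}>c\,i\,H(\xi,2^l)\big)\ge c^{\,i}$ *for $i\ge1$ and $l+i\le n$.*

*Proof.* For a ball $B$, the function $Q^{n,B}_t1$ is quasi-continuous on $B$. So a.e. bounds for it on open subsets hold q.e. We use only countably many balls, with centres $z$ in a fixed countable dense set, and countably many times. One properly exceptional set therefore suffices.

(a) Let $B=B(z,2^{l-1})$. By (4.2) and tameness, $P^B_t1\ge c_1$ a.e. on $B(z,2^{l-2})$ when $t\le c_2H(z,2^l)$. By (6.2) and $l\le n$, we have $S_n1\le C/H(z,2^l)$ a.e. on $B$. So (6.4) gives
$$Q^{n,B}_t1\ge c_1-\frac{Ct}{H(z,2^l)}\ge\frac{c_1}2\quad\text{on }B(z,2^{l-2})$$
for $t=c_3H(z,2^l)$ with $c_3$ small. Now choose $z$ with $d(z,\xi)<2^{l-2}$, so that $B\subset B(\xi,2^l)$.

(b) Let $B=B(z,2^{l+1})$ with $d(z,\xi)<2^l$. By (6.2) and $l\ge n$, we have $\lambda_n\ge\lambda:=c/H(z,2^l)$ on $B$. The part of $\mathcal E^n$ on $B$, minus $\lambda\langle\cdot,\cdot\rangle$, is thus still a Dirichlet form. Hence $Q^{n,B}_s1\le e^{-\lambda s}$. This gives (b) for rational $s$, and monotonicity gives it for all $s$.

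(c) By the Lévy system formula, (6.2) and (a),
$$\mathbb P^n_\xi(T_n=\zeta)\ge\mathbb E^n_\xi\int_0^{T_n}\lambda_n(Y^n_s)\,ds\ge\frac{c\,\mathbb E^n_\xi T_n}{H(\xi,2^n)}\ge c_4 .$$
Consider the successive exits from balls of radius $2^n$, each centred at the previous exit position. By the strong Markov property, the process survives each exit with conditional probability at most $1-c_4$. Each such step moves it by at most $2^{n+1}$. To leave $B(\xi,2^l)$ alive, it must survive at least $2^{l-n-1}-1$ steps.

(d) Let $0\le a<i$, and let $z\in B(\xi,2^{l+a})$ be non-exceptional. Then $B(z,2^{l+a})\subset B(\xi,2^{l+a+1})$ and $H(z,2^{l+a})\ge cH(\xi,2^l)$. By (a), the process started at $z$ stays in $B(\xi,2^{l+a+1})$ beyond time $t_0=c'H(\xi,2^l)$ with probability at least $c$. Apply the Markov property at the times $t_0,\dots,(i-1)t_0$. ∎

### 6.3 Proof of Theorem 1(c)

Let $\mathcal N$ contain $\Gamma\setminus\Sigma$ and the countably many null sets discarded so far. Fix $\xi,\eta\notin\mathcal N$ and $t>0$. Write
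$$r=d(\xi,\eta),\qquad k_l=k(\xi,2^l),\qquad H_l=H(\xi,2^l).$$
The inner double integral in (6.3) equals $\mathbb E\,j_n(Y^{n-1}_s,Y^n_{t-s})$. Here the two processes are independent and start from $\xi$ and $\eta$, and $j_n=0$ if either is dead.

**Upper bound.** Fix $n$ and $s\in(0,t)$. For $l\ge n$, let $\Omega_l$ be the event that the first process stays in $B(\xi,2^l)$ during $[0,s]$ and the second stays in $B(\eta,2^l)$ during $[0,t-s]$. Put $\Omega_{n-1}=\emptyset$. By Lemma 6.2(c), the union of these events is, up to a null set, the event that both processes are alive.

If $j_n(Y^{n-1}_s,Y^n_{t-s})\ne0$ at some point of $\Omega_l$, then $r<3\cdot2^l$. For such $l$ we have three bounds:

- $j_n(Y^{n-1}_s,Y^n_{t-s})\le C^{1+l-n}k_l$ on $\Omega_l$, by (6.1) and (2.4);
- $\mathbb P(\Omega_l)\le e^{-ct/H_l}$, by Lemma 6.2(b) and $H(\eta,2^l)\asymp H_l$;
- $\mathbb P(\Omega_l\setminus\Omega_{l-1})\le Ce^{-c2^{l-n}}$, by Lemma 6.2(c), trivially so if $l=n$.

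Take the geometric mean of the two probability bounds, sum over $l$, and integrate in $s$:
$$p^n_t(\xi,\eta)\le Ct\sum_{l\ge n,\ 2^l>r/3}C^{l-n}e^{-c2^{l-n}}\,k_l\,e^{-ct/H_l}.$$
Since $\sum_{i\ge0}C^ie^{-c2^i}<\infty$, summing over $n$ gives
$$p_t(\xi,\eta)\le Ct\sum_{2^l>r/3}k_l\,e^{-ct/H_l}. \tag{6.6}$$

**Lower bound.** For each $l$ with $2^l\ge r$, put
$$i(l)=\lceil C_1t/H_l\rceil\ge1,\qquad n(l)=l+i(l)+2,$$
where $C_1$ is a large structural constant. Write $i=i(l)$ and $n=n(l)$.

Apply Lemma 6.2(d) to both processes, using $H(\eta,2^l)\asymp H_l$. With probability at least $c^{2i}$, they stay in $B(\xi,2^{l+i})$ and $B(\eta,2^{l+i})$, respectively, throughout $[0,t]$. On this event, for every $s\in(0,t)$,
$$d(Y^{n-1}_s,Y^n_{t-s})<2^{l+i+1}+2^l<2^n .$$
So (6.1) and (2.4) give $j_n(Y^{n-1}_s,Y^n_{t-s})\ge c^{\,i+3}k_l$. Thus, for a structural $c_0\in(0,1)$,
$$p^{n(l)}_t(\xi,\eta)\ge c_0^{\,i(l)}\,t\,k_l .$$

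The map $l\mapsto n(l)$ need not be injective. However, the indices $l$ with a given value of $n(l)$ have distinct values of $i(l)$. Hence $\sum_{l:\,n(l)=n}2^{-i(l)}\le1$ for every $n$. It follows that
$$p_t(\xi,\eta)\ge\sum_{2^l\ge r}2^{-i(l)}p^{n(l)}_t(\xi,\eta)\ge ct\sum_{2^l\ge r}k_l\,e^{-Ct/H_l}. \tag{6.7}$$

Finally, use tameness to compare the $l$-th term of (6.6) with an integral over $[2^{l+2},2^{l+3}]$, and the $l$-th term of (6.7) with an integral over $[2^{l-1},2^l]$. Replacing $H$ by $W$ gives $c\,q_{Ct}\le p_t\le C\,q_{ct}$. The argument includes $r=0$, where the sums may be infinite. ∎

## 7. The trace space and the necessity of CDC

**Proof of Theorem 1(d).** We first show that $P_t1=e^{-\kappa t}$. If $R<\infty$, this follows from recurrence.

Let $R=\infty$, and let $\zeta$ be the lifetime of $Y$. For every $\xi$ we have $H(\xi,r)\uparrow\sup h$. So (4.2) gives $t_0>0$ such that $\mathbb P_\xi(\zeta>t_0)\ge c$ for q.e. $\xi$. Let $\theta_n$ be the exit time of $Y$ from $B(\xi_0,n)$. By the strong Markov property,
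$$c\,\mathbb P_\xi(\theta_n\le t,\ \theta_n<\zeta)\le\mathbb P_\xi(\theta_n\le t,\ \theta_n+t_0<\zeta).$$
The right side tends to zero, because paths are bounded on compact subintervals of $[0,\zeta)$. Thus $Y$ does not reach infinity in finite time, and it can die only by killing. The Lévy system formula and $\check\kappa=\kappa\omega$ give $1-P_t1=\kappa\int_0^tP_s1\,ds$. Hence $P_t1=e^{-\kappa t}$.

By Fubini's theorem and part (b),
$$[u]^2\asymp\iint(u(\xi)-u(\eta))^2j(\xi,\eta)\,\omega(d\xi)\omega(d\eta).$$
So (1.1) gives the energy estimate, and $[u]<\infty$ for $u\in\check{\mathcal F}$.

For the converse we use the heat kernel, as [KM] does in the stable-like case. Let $u\in L^2(\omega)$ with $[u]<\infty$. Parts (b) and (c) give $p_t\le Ct\,j$ off the diagonal. Therefore
$$\frac{\langle u-P_tu,u\rangle}t=\frac1{2t}\iint(u(\xi)-u(\eta))^2p_t\,d\omega\,d\omega+\frac{1-e^{-\kappa t}}t\|u\|_2^2\le C[u]^2+\kappa\|u\|_2^2 .$$
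This is bounded as $t\downarrow0$, so $u\in\check{\mathcal F}$ by [FOT, Lemma 1.3.4]. ∎

**Proof of Corollary 2.** Here constants may depend on those in the hypotheses. By (5.5) and (4.6), the lower bound in (1.2) implies
$$H(\xi,d(\xi,\eta))\le C\,\Theta(\xi,d(\xi,\eta))\quad\text{for a.e. }(\xi,\eta)\text{ with }\xi\neq\eta.$$
By uniform perfectness and full support, each annulus $\{\eta:r/C<d(\xi,\eta)<r\}$ with $r<4\operatorname{diam}\Gamma$ has positive measure. Since $H$ and $\rho$ are tame, we get $H(\xi,r)\le C\Theta(\xi,r)$ for a.e. $\xi$ and all such $r$. In the other direction, $\Theta(\xi,r)\le CW(\xi,2r)\le C'H(\xi,r)$.

So for a dense set of $\xi$, and $r$ in this range,
$$\omega(B(\xi,r))\asymp H(\xi,r)/\rho(\xi,r),\qquad r\,\partial_rW(\xi,r)\ge cW(\xi,r),$$
the latter for almost every $r$. Integrating it gives $H(\xi,s)/H(\xi,r)\ge c(s/r)^c$ for $r\le s<\operatorname{diam}\Gamma$.

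By tameness and inclusion of balls, the volume estimate and this growth estimate extend to every $\xi\in\Gamma$. Thus $\omega$ is doubling, and $\Theta\asymp H$ has a positive lower scaling exponent. By [CC, Theorem 6.1, (i)⇒(iii)], CDC holds. ∎

## 8. Examples

By (4.1), applying Theorem 1 requires only the order of growth of $h$. In all three examples $\Psi(r)=r^2$, and CDC fails because $H$ has no positive lower scaling exponent.

**1. The exterior of a rough tube.** Write $x=(x',x_3)\in\mathbb R^2\times\mathbb R$. Let $D$ be any uniform domain with $\{|x'|>2\}\subset D\subset\{|x'|>1\}$, and let $\mathcal E(f,f)=\int_D|\nabla f|^2$. With $\ell=\log|x'|$, we may take $h=\ell-\Pi\ell$, where $0\le\Pi\ell\le\log2$. Hence $H(\xi,r)\asymp\log r$ for $r\ge2$, while $\rho(\xi,r)\asymp1/r$. For $r=|\xi-\eta|\ge2$, Theorem 1 gives
$$j(\xi,\eta)\asymp\frac1{r\log^2r},\qquad ce^{-C\sqrt t}\le p_t(\xi,\eta)\le Ce^{-c\sqrt t}\quad(t\ge\log^2r).$$

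**2. Killing on an unbounded boundary.** Let $D=\{(x',x_4)\in\mathbb R^3\times\mathbb R:|x'|>1\}$, with the same form. Then $h=1-1/|x'|$, $\omega$ is surface measure, and $\kappa=1$. Under CDC, the trace on an unbounded boundary has no killing [CC, Theorem 7.1(b)].

**3. Logarithmic trace spaces.** Let $X=\mathbb R^n\times[0,\infty)$ and $\Gamma=\mathbb R^n\times\{0\}$. For $\gamma>0$, put
$$w(y)=y\log^{1+\gamma}(e+1/y),\qquad dm=w(y)\,dx\,dy,\qquad\mathcal E(f,f)=\int|\nabla f|^2\,dm .$$
The weight is doubling and comparable to an increasing function. Hence the Poincaré inequality, and with it (HK), holds. Here $h=\int_0^yds/w(s)$ and $\omega$ is Lebesgue measure. For $r<1/2$,
$$H(\xi,r)\asymp\log^{-\gamma}(1/r),\qquad K(\xi,r)\asymp r^{-n}\log^{\gamma-1}(1/r).$$
The trace space thus consists of those $u\in L^2(\mathbb R^n)$ with
$$\iint_{|\xi-\eta|<1/2}\frac{(u(\xi)-u(\eta))^2}{|\xi-\eta|^n}\,\log^{\gamma-1}\frac1{|\xi-\eta|}\;d\xi\,d\eta<\infty .$$
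By Theorem 1(c), boundedness of $p_t$ is governed by the integral $\int^\infty v^{\gamma-1}e^{nv-ctv^\gamma}dv$. The kernel is bounded for every $t$ if $\gamma>1$, and for no $t$ if $\gamma<1$. If $\gamma=1$, it is bounded for large $t$ and unbounded for small $t$.
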